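\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}

\begin{document}
\title{Local uniformization in cyclic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $F|K$ be an algebraic function field over an arbitrary field of
characteristic $p>0$. We show that each of its non-trivial places can be
uniformized in a cyclic extension of $F$, with no inseparable extension
of the constants. In fact, every sufficiently large finite $p$-group can
be prescribed as the Galois group. Unless the completion of $F$ is
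perfect, we can arrange at the same time that the place extends uniquely
and that the residue field extension is purely inseparable. We also show
that a single radical suffices for inseparable local uniformization. The
proofs start from Temkin's theorem and deform the multiplication of a
regular local ring.
\end{abstract}

\section{Introduction}
Zariski [Z] established local uniformization in characteristic $0$. In
positive characteristic it holds after a finite extension of the function
field. This is a consequence of de Jong's theorem on alterations [dJ],
and Kuhlmann [K1] gave a valuation theoretical proof, in which the
extension $\cF|F$ is normal. He singled out two properties that one would
like $\cF|F$ to have. It should be Galois, since one may then hope to
descend to $F$; and it should change the residue field as little as
possible.

Knaf and Kuhlmann [K--K] obtained these properties as alternatives. After
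a purely inseparable extension of the constants, $\cF|F$ can be made
Galois, with no control of the group. Or it can be chosen such that the
residue field extension is purely inseparable. Temkin showed that $\cF|F$
can be taken purely inseparable [T1], and that there are regular
alterations whose degree is a power of the characteristic [T2]. The
latter need not be Galois.

We will show that the Galois group can be prescribed, and that the
constants can be left alone. In this paper, $F|K$ is an algebraic
function field of characteristic $p>0$, over an arbitrary field $K$. A
place of $F|K$ is a place of $F$ which is the identity on $K$. Its
valuation ring, value group and residue field are denoted by $\cO_P$,
$v_PF$ and $FP$. We call a place {\bf uniformized} by a model if its
center on that model is a regular point.

\begin{theorem}\label{MT}
Take a function field $F|K$ and elements $\zeta_1,\ldots,\zeta_m\in F$.
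Then there is a power $q_0$ of $p$ with the following property. For every
non-trivial place $P$ of $F|K$ with $\zeta_1,\ldots,\zeta_m\in\cO_P$
there is a normal affine model $X$ of $F|K$, on which the $\zeta_i$ are
regular and $P$ has a center $x$, such that:

For every finite $p$-group $G$ of order at least $q_0$, there is a Galois
extension $\cF|F$ with group $G$ for which the normalization of $X$ in
$\cF$ has exactly one point over $x$, and this point is regular.
\end{theorem}

Thus this normalization uniformizes every extension of $P$ to $\cF$. We
may take $G$ cyclic, or elementary abelian. The bound $q_0$ does not
depend on $P$, and the model $X$ does not depend on $G$.

On the way, we sharpen inseparable local uniformization. The extension
provided by [T1] is a tower of radical extensions. One radical is enough:

\begin{theorem}\label{MTrad}
With $q_0$, $X$ and $x$ as in Theorem~\ref{MT}, take any power
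$q\geq q_0$ of $p$. Then there is $a\in F\setminus F^p$ such that the
normalization of $X$ in $F(a^{1/q})$ is regular at the point over $x$.
\end{theorem}

Part a) of the next theorem unites the two alternatives of [K--K]. Part
b) is the main theorem of [K1] in characteristic $p$, with a prescribed
group.

\begin{theorem}\label{MTval}
Let $P$ be as in Theorem~\ref{MT}.

\noindent
a) Assume that the completion of $(F,P)$ is not perfect. Then in
Theorem~\ref{MT} we can choose $\cF$ such that, in addition, $P$ has a
unique extension to $\cF$, the extension $\cF P|FP$ is purely
inseparable, and $v_P\cF/v_PF$ is a $p$-group.

\noindent
b) There is a finite purely inseparable extension $\cK|K$ such that every
sufficiently large finite $p$-group is the group of a Galois extension
$\cF|F.\cK$ with the following property: all extensions of $P$ to $\cF$
are centered at a smooth point of a model of $\cF|\cK$ on which the
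$\zeta_i$ are regular.
\end{theorem}

The completion is an immediate extension. So the hypothesis of a) holds
whenever $FP$ is not perfect or $v_PF$ is not $p$-divisible.

Taking invariants, we obtain a statement about $F$ itself.

\begin{corollary}\label{quot}
Every place of $F|K$ is centered, on a suitable model of $F|K$, at a
point whose local ring is the ring of invariants of a cyclic $p$-group
acting on a regular local ring. This ring of invariants can be chosen to
contain any given finite subset of $\cO_P$.
\end{corollary}

Local uniformization in characteristic $p$ is thereby reduced to the case
of cyclic quotient singularities. The statement one really wants is
Theorem~\ref{MT} with $q_0=1$, and we do not prove it. Our construction
preserves the degree of the extension from which it starts, so it cannot
remove that extension.

Uniformization on $F$ itself is known in dimension at most $3$ by the
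work of Cossart and Piltant [C--P]. Perry and Schreieder [P--S] have
recently sketched a proof of resolution of singularities over perfect
fields whose characteristic is large compared to the dimension. They also
report an anonymous Lean project on resolution in every positive
characteristic; a proof over perfect fields is claimed in [Ti] as well.
We have not checked these announcements and make no use of them. Our
results hold for every $p$, in every dimension and over every ground
field, and they concern which extensions of $F$ can be used.

\medskip
The only deep result that we need is [T1, Theorem 1.3.2]:

\begin{theorem}[Temkin]\label{ILU}
Take a place $P$ of $F|K$ and an affine model $X_0$ on which $P$ has a
center. Then there are finite purely inseparable extensions $\cK|K$ and
$L|F.\cK$, and an affine model $X\to X_0$ of $F|K$ on which $P$ has a
center, such that the following holds. The unique extension of $P$ to $L$
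is centered at a $\cK$-smooth point of the normalization of $X$ in $L$,
and the residue field of this point is separable over $\cK$.
\end{theorem}

We combine it with the following theorem on local rings.

\begin{theorem}\label{loc}
Let $A$ be a noetherian local domain of characteristic $p$ which is not a
field, and let $F$ be its quotient field. Let $R\supseteq A$ be a regular
local ring, finite over $A$, whose quotient field is purely inseparable
of degree $q>1$ over $F$. Take any group $G$ of order $q$. Then there are
an extension of the form $\cF=F(a^{1/q})$ with $a\in F\setminus F^p$, and
also a Galois extension $\cF|F$ with group $G$, such that in both cases
the integral closure of $A$ in $\cF$ is a regular local ring. It is
isomorphic to $R$ as an $A$-module and has the same residue field as $R$.
\end{theorem}

The idea is to keep the $A$-module $R$ and to change its multiplication.
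Section~\ref{prel} introduces the topology in which the change has to be
small. In Section~\ref{reg} we show that regularity survives small
changes. In Section~\ref{appr} we show that simple radical extensions,
and algebras with any prescribed $p$-group of automorphisms of the right
order, come arbitrarily close to a given purely inseparable extension.
Section~\ref{val} deals with value groups and residue fields, and
Section~\ref{proofs} contains the proofs of the theorems stated above.

Two of our tools are old. Replacing $Y^p-a$ by $Y^p-t^{p-1}Y-a$ for small
$t$ is a classical device; it underlies Kuhlmann's dependent defect
extensions [K2]. Building a $p$-extension along a central series, and
twisting each step by an Artin--Schreier character, is Witt's method [W].

\section{Topological preliminaries}\label{prel}
In Sections~\ref{prel}--\ref{appr}, $(A,\m)$ is a local domain of
characteristic $p$ which is not a field, and $F$ is its quotient field.

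\subsection{The topology of a local domain}
We take the non-zero ideals of $A$ as a basis of neighborhoods of $0$ in
$F$, and call the resulting topology the {\bf $A$-topology}. An element
is small if it is highly divisible in $A$.

\begin{lemma}\label{top}
The $A$-topology is a Hausdorff field topology, and every neighborhood of
$0$ is infinite. If $A\subseteq\cO_P$ for a non-trivial place $P$ of $F$,
then it is at least as fine as the topology of $v_P$.
\end{lemma}
\begin{proof}
Take $x\in F$ and a non-zero ideal $I$. If $d\neq0$ is a denominator of
$x$, then $x\cdot dI\subseteq I$. Together with $I\cdot I\subseteq I$,
this shows that multiplication is continuous. If $I\subseteq\m$, then
$(1+I)^{-1}\subseteq1+I$, so inversion is continuous. A non-zero
$x\in A$ does not lie in the non-zero ideal $x\m$, so the topology is
Hausdorff. As $A$ is an infinite domain, its non-zero ideals are
infinite. The last assertion holds because for every $c\in F^\times$, the
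module $c\,\cO_P$ contains the non-zero ideal $cA\cap A$.
\end{proof}

Finite dimensional $F$-vector spaces will carry the product topology. An
$A$-submodule which spans such a space is open, since it contains the
$A$-span of a basis.

\subsection{Limits of algebras}
By an {\bf algebra} we mean a finite dimensional commutative and
associative $F$-algebra with $1$. For an algebra $L$, let ${\rm Alg}(L)$
be the set of all multiplications $*$ on the $F$-vector space $L$ which
make it an algebra with the same unit element. It carries the topology
induced from ${\rm Hom}_F(L\otimes_FL,L)$.

Let $\cC$ be a class of algebras. We say that $L$ is a {\bf limit of}
$\cC$ if every neighborhood of the given multiplication in
${\rm Alg}(L)$ contains some $*$ such that $(L,*)$ is isomorphic to a
member of $\cC$. An open neighborhood is a neighborhood of each of its
points. Therefore, {\it a limit of limits of $\cC$ is a limit of $\cC$}.

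Let $\lambda$ be a variable, and let $B$ be a commutative
$F[\lambda]_{(\lambda)}$-algebra which is free with basis
$e_1=1,e_2,\ldots,e_q$. Its structure constants are rational functions of
$\lambda$ without a pole at $0$. For all but finitely many $t\in F$ we
may substitute $t$ for $\lambda$ in them, and we obtain an algebra $B_t$.

\begin{lemma}\label{spec}
For every finite set $S\subset F$, the algebra $B_0=B/\lambda B$ is a
limit of the algebras $B_t$ with $t\notin S$.
\end{lemma}
\begin{proof}
By Lemma~\ref{top}, a rational function without a pole at $0$ is
continuous at $0$, and no neighborhood of $0$ is contained in a finite
set.
\end{proof}

\section{Regularity of nearby algebras}\label{reg}

\begin{proposition}\label{open}
Assume that $A$ is noetherian. Let $(R,\n)$ be a regular local ring which
contains $A$ and is finite over it, and let $L=R\otimes_AF$ be its
quotient field. Then the multiplication of $L$ has an open neighborhood
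$U$ in ${\rm Alg}(L)$ such that for every $*\in U$:

\noindent
a) $R$ is closed under $*$, and $(R,*)$ is a regular local ring whose
residue field is isomorphic to $R/\n$ over $A$;

\noindent
b) $(L,*)$ is a field, and $(R,*)$ is the integral closure of $A$ in it.
\end{proposition}
\begin{proof}
Choose generators $r_1,\ldots,r_s$ of the $A$-module $R$. Since
$\m\neq0$, the module $\m^2R$ spans $L$ and is therefore open. So
\[U\>=\>\{*\in{\rm Alg}(L)\mid r_i*r_j-r_ir_j\in\m^2R
\mbox{ for all }i,j\}\]
is an open neighborhood of the given multiplication. Take $*\in U$. By
bilinearity,
\begin{equation}\label{cong}
r*r'\>\equiv\>rr'\pmod{\m^2R}\qquad\mbox{for all }r,r'\in R.
\end{equation}
Hence $R'=(R,*)$ is a ring. It contains $A=A\cdot1$ as a subring, and as
an $A$-module it is equal to $R$. By (\ref{cong}),
\begin{equation}\label{same}
R'/\m^2R'\>=\>R/\m^2R\qquad\mbox{as $A$-algebras.}
\end{equation}

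Since $R'$ is finite over $A$, it is noetherian and each of its maximal
ideals contains $\m R'$. By (\ref{same}), $R'$ is therefore local. Its
maximal ideal $\n'$ is the set $\n$, and its residue field is $R/\n$. We
have $\m^2R'\subseteq\n'^2$ and $\m^2R\subseteq\n^2$. So (\ref{same})
also shows that $R'$ and $R$ have the same embedding dimension. Both are
integral extensions of $A$, whence $\dim R'=\dim A=\dim R$. It follows
that $R'$ is regular.

In particular, $R'$ is an integrally closed domain. Then
$(L,*)=R'\otimes_AF$ is a domain of finite dimension over $F$, that is, a
field. It is the quotient field of $R'$, and b) follows.
\end{proof}

\section{Approximation of purely inseparable extensions}\label{appr}

\subsection{Simple extensions}
Recall that for $a\in F\setminus F^p$ and every power $q$ of $p$, the
polynomial $Y^q-a$ is irreducible over $F$.

\begin{proposition}\label{simple}
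Every purely inseparable extension $L|F$ of degree $q>1$ is a limit of
the fields $F(a^{1/q})$ with $a\in F\setminus F^p$.
\end{proposition}
\begin{proof}
We use induction on $q$. For $q=p$, the field $L$ is itself of this form.
Let $q>p$. Choose an intermediate field $L_0$ with $[L:L_0]=p$, and write
\[L\>=\>L_0[Y]/(Y^p-g)\>=\>\bigoplus_{i=0}^{p-1}L_0Y^i\qquad
\mbox{with }g\in L_0.\]
For $*\in{\rm Alg}(L_0)$ and $g'\in L_0$, the algebra
\[L(*,g')\>=\>(L_0,*)[Y]/(Y^p-g')\]
has the same underlying vector space and unit element as $L$. Its
structure constants are polynomials in those of $*$ and in the
coordinates of $g'$. So its multiplication depends continuously on the
pair $(*,g')$.

By the induction hypothesis, we can choose $*$ arbitrarily close to the
multiplication of $L_0$ such that $(L_0,*)$ is a simple purely
inseparable extension $F(b)$ of degree $q/p>1$. The elements which do not
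generate $F(b)$ over $F$ form the subfield $F(b^p)$. This is an
$F$-subspace which does not contain $b$. Hence $g'=g+tb$ generates $F(b)$
for all $t\in F$ with at most one exception, and we can choose a
generator $g'$ arbitrarily close to $g$. Its minimal polynomial has the
form $Y^{q/p}-a$. This is irreducible and $q/p>1$, so $a\notin F^p$. We
find that
\[L(*,g')\>\simeq\>F[Y]/(Y^q-a)\>=\>F(a^{1/q}).\qedhere\]
\end{proof}

\subsection{Galois extensions with purely inseparable reduction}
Next, we construct for each $p$-group one family of Galois extensions
which degenerates to a radical extension. It is defined over the prime
field and does not depend on $F$.

\begin{lemma}\label{family}
Let $G$ be a $p$-group of order $q$, and let $z,\lambda$ be independent
variables. Then there is a Galois extension $M|\Fp(z,\lambda)$ with group
$G$ such that the $\lambda$-adic valuation $w$ of $\Fp(z,\lambda)$ has an
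extension to $M$ with residue field $\Fp(z^{1/q})$.
\end{lemma}

The residue degree is then equal to $[M:\Fp(z,\lambda)]$. So by the
fundamental inequality, the extension of $w$ is unique and $\lambda$
remains a prime element. If $\eta\in M$ has residue $z^{1/q}$, then
$1,\eta,\ldots,\eta^{q-1}$ is a basis of the valuation ring of $M$ over
$\Fp(z)[\lambda]_{(\lambda)}$.

\begin{proof}
We use induction on $q$, the case $q=1$ being trivial. Choose a central
subgroup $C\subseteq G$ of order $p$ and identify it with the additive
group of $\Fp$. Let $M_0|\Fp(z,\lambda_0)$ satisfy the assertion for
$G/C$. Its residue field is $\Fp(b)$, where $b=z^{p/q}$. Choose
$\eta\in M_0$ with residue $b$.

We put $\lambda=\lambda_0^{1/p}$ and $M_1=M_0(\lambda)$. Since this is a
purely inseparable base change, $M_1|\Fp(z,\lambda)$ is again Galois with
group $G/C$. By the fundamental inequality, the residue field of $M_1$ is
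still $\Fp(b)$, and $\lambda$ is a prime element. We normalize $w$ by
$w\lambda=1$.

\smallskip
We claim that there are $h,g\in M_1$ and an integer $k$ such that
\begin{equation}\label{dec}
z\>=\>h^p+\lambda^{pk}g,\qquad wg=0,\qquad \bar g\notin\Fp(b)^p,
\end{equation}
where $\bar g$ is the residue of $g$. The $p^2$ elements
$\lambda_0^i\eta^j$ with $0\leq i,j<p$ are linearly independent over
$M_0^p$. Indeed, the values of the $\lambda_0^i$ are distinct modulo the
value group of $M_0^p$, and the $b^j$ are linearly independent over its
residue field $\Fp(b^p)$. As $M_0$ is a function field in two variables
over $\Fp$, we have $[M_0:M_0^p]=p^2$, so these elements form a basis.
Expressing $z$ in this basis and using $\lambda_0=\lambda^p$, we obtain
\[z\>=\>\sum_{j=0}^{p-1}h_j^p\eta^j\qquad\mbox{with }h_j\in M_1.\]
The element $z$ is not a $p$-th power in the separable extension $M_1$ of
$\Fp(z,\lambda)$. Hence $h_j\neq0$ for some $j\geq1$. Now (\ref{dec})
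holds for
\[h=h_0,\qquad k=\min_{j\geq1}wh_j,\qquad
g=\sum_{j=1}^{p-1}(\lambda^{-k}h_j)^p\eta^j.\]

\smallskip
Let $\Gamma$ be the absolute Galois group of $\Fp(z,\lambda)$, and
$\Gamma_1\subseteq\Gamma$ that of $M_1$. For a field of characteristic
$p$ we have $H^2(\Gamma,\Fp)=0$; see [S, Chapter II, \S2.2]. So the
surjection $\Gamma\to G/C$ lifts to a continuous homomorphism
$\varphi:\Gamma\to G$. Its restriction to $\Gamma_1$ has values in $C$.
It is therefore the Artin--Schreier character of a polynomial
$Y^p-Y-\gamma$ with $\gamma\in M_1$.

For an integer $N>k$, let $\chi_N:\Gamma\to C$ be the Artin--Schreier
character of $Y^p-Y-z\lambda^{-pN}$. Since $C$ is central,
$\varphi_N=\varphi\chi_N$ is another homomorphism lifting
$\Gamma\to G/C$. Its restriction to $\Gamma_1$ is the character belonging
to $\gamma+z\lambda^{-pN}$. This character does not change if we subtract
$(h\lambda^{-N})^p-h\lambda^{-N}$. By (\ref{dec}), it thus belongs to
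$\lambda^{-p(N-k)}g_N$, where
\[g_N\>=\>g+\lambda^{p(N-k)}\gamma+\lambda^{(p-1)N-pk}h.\]
We fix $N$ so large that $w(g_N-g)>0$. The fixed field of the kernel of
$\varphi_N$ is $M=M_1(\theta)$, where
$\theta^p-\theta=\lambda^{-p(N-k)}g_N$. The element
$\xi=\lambda^{N-k}\theta$ satisfies
\[\xi^p-\lambda^{(p-1)(N-k)}\xi\>=\>g_N.\]
So for any extension of $w$ to $M$, the element $\xi$ is integral and its
residue is a $p$-th root of $\bar g$. As $\bar g\notin\Fp(b)^p$, it
follows that $[M:M_1]=p$ and that the residue field of $M$ is
$\Fp(b)^{1/p}=\Fp(z^{1/q})$. Consequently $[M:\Fp(z,\lambda)]=q$. Hence
$\varphi_N$ is surjective, and the Galois group of $M|\Fp(z,\lambda)$ is
$G$.
\end{proof}

\subsection{Prescribed groups}
For a finite group $G$, a {\bf $G$-algebra} will be an algebra of
dimension $|G|$ on which $G$ acts faithfully by $F$-algebra
automorphisms. A $G$-algebra which is a field is a Galois extension of
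$F$ with group $G$.

\begin{proposition}\label{group}
Let $G$ be a $p$-group of order $q$, and let $a\in F\setminus F^p$. Then
$F(a^{1/q})$ is a limit of $G$-algebras.
\end{proposition}
\begin{proof}
Finite fields are perfect, so $a$ is transcendental over $\Fp$. We may
therefore apply Lemma~\ref{family} with $z=a$. Let $\cO_M$ be the
valuation ring of $M$, and put
\[B\>=\>\cO_M\otimes_{\Fp(a)[\lambda]_{(\lambda)}}F[\lambda]_{(\lambda)}.\]
Then $B$ is free over $F[\lambda]_{(\lambda)}$ with basis
$1,\eta,\ldots,\eta^{q-1}$, and
\[B/\lambda B\>=\>\Fp(a^{1/q})\otimes_{\Fp(a)}F\>=\>F(a^{1/q}).\]
Since $w$ extends uniquely to $M$, the group $G$ acts on $\cO_M$, and
hence on $B$. With respect to our basis, its elements are given by
pairwise distinct matrices of rational functions of $\lambda$. For all
but finitely many $t\in F$, these matrices are defined and pairwise
distinct at $\lambda=t$. The identities which say that they form a group
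of algebra automorphisms are preserved by the substitution. So $B_t$ is a
$G$-algebra for these $t$, and the assertion follows from
Lemma~\ref{spec}.
\end{proof}

\section{Value groups and residue fields}\label{val}

\begin{lemma}\label{krasner}
Let $v$ be a non-trivial valuation, of any rank, on a field $F$ of
characteristic $p$. Take a power $q$ of $p$ and an element $a\in F$ which
is not a $p$-th power in the completion $\hat F$. Then every monic
polynomial $f\in F[Y]$ of degree $q$ which is sufficiently close to
$Y^q-a$ with respect to $v$ is irreducible. Moreover, $v$ has a unique
extension to $F[Y]/(f)$, and this has the same value group and residue
field as the extension of $v$ to $F(a^{1/q})$.
\end{lemma}
\begin{proof}
Extend $v$ to an algebraic closure of $\hat F$ and put $b=a^{1/q}$. Then
$1,b,\ldots,b^{q-1}$ is a basis of $\hat F(b)|\hat F$. A finite
dimensional Hausdorff topological vector space over a complete
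non-trivially valued field carries the product topology
[B, Chapter VI, \S5.2]. So there is $\alpha\in vF$ such that for all
$x_0,\ldots,x_{q-1}\in F$,
\begin{equation}\label{bound}
\min_i vx_i=0\quad\Longrightarrow\quad v\sum_ix_ib^i<\alpha.
\end{equation}
If $f$ tends to $Y^q-a$, then the values of its roots $\beta$ stay
bounded from below. Hence $(\beta-b)^q=(\beta^q-a)-f(\beta)$ tends to
$0$. So for $f$ close enough to $Y^q-a$, every root $\beta$ of $f$
satisfies $v(\beta^i-b^i)>\alpha$ for $0\leq i<q$.

Take a non-zero polynomial $g\in F[Y]$ of degree less than $q$. Dividing
it by a coefficient of minimal value and applying (\ref{bound}), we find
\begin{equation}\label{lead}
v(g(\beta)-g(b))\>>\>vg(b).
\end{equation}
In particular, $g(\beta)\neq0$, so $f$ is irreducible. By (\ref{lead}),
the value $vg(\beta)=vg(b)$ does not depend on the root $\beta$. Every
extension of $v$ to $F[Y]/(f)$ is induced by one of the embeddings
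$Y\mapsto\beta$, so there is only one extension. Finally, (\ref{lead})
shows that $F(\beta)$ and $F(b)$ have the same values and the same
residues.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

\noindent
$\bullet$ \ {\bf Proof of Theorem~\ref{loc}}

\smallskip\noindent
Let $L$ be the quotient field of $R$, and take the open set
$U\subseteq{\rm Alg}(L)$ of Proposition~\ref{open}. By
Proposition~\ref{simple}, $U$ contains a multiplication $*_1$ such that
$(L,*_1)\simeq F(a^{1/q})$ for some $a\in F\setminus F^p$. Since $U$ is
also a neighborhood of $*_1$, Proposition~\ref{group} shows that it
contains a multiplication $*_2$ such that $(L,*_2)$ is a $G$-algebra. By
Proposition~\ref{open}, this algebra is a field, hence a Galois extension
of $F$ with group $G$. The same proposition gives the assertions about
the integral closure of $A$, for $(L,*_1)$ and for $(L,*_2)$.\qed

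\bigskip\noindent
$\bullet$ \ {\bf Proof of Theorems~\ref{MT} and~\ref{MTrad}}

\smallskip\noindent
Let ${\mathcal Z}$ be the Zariski space of all valuation rings of $F$
which contain $K[\zeta_1,\ldots,\zeta_m]$. For $\cO_P\in{\mathcal Z}$,
choose an affine model $X_0$ whose coordinate ring lies in $\cO_P$ and
contains the $\zeta_i$. Apply Theorem~\ref{ILU} to obtain $X$ and $L$.
Since $\cO_P$ is integrally closed, we may replace $X$ by its
normalization. The normalization $X_L$ of $X$ in $L$ is then finite over
$X$ and homeomorphic to it, and its regular locus is open. After passing
to an affine neighborhood of the center of $P$, we may thus assume that
$X_L$ is regular.

The valuation rings which have a center on $X$ form an open neighborhood
of $\cO_P$ in ${\mathcal Z}$. As ${\mathcal Z}$ is quasi-compact
[Z--S, Chapter VI, \S17], finitely many pairs $(X,L)$ suffice to cover
it. Let $q_0$ be the maximum of $p$ and of their degrees $[L:F]$.

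Now let $P$ be non-trivial. Choose one of these pairs for which $P$ has a
center $x$ on $X$. Put $A=\cO_{X,x}$. This is not a field, since
$A\subseteq\cO_P\neq F$. The integral closure $R_0$ of $A$ in $L$ is a
regular local ring of positive dimension, finite over $A$. Take a power
$q\geq q_0$ of $p$ and put $d=q/[L:F]$. If $y$ belongs to a regular
system of parameters of $R_0$, then
\begin{equation}\label{root}
R\>=\>R_0[Y]/(Y^d-y)
\end{equation}
is a local ring of the same dimension and with the same residue field.
Its maximal ideal is generated by $Y$ and the remaining parameters. So
$R$ is regular, and its quotient field is purely inseparable of degree
$q$ over $F$.

We apply Theorem~\ref{loc} to $A\subseteq R$. The integral closure of $A$
in a finite extension $\cF$ is the semilocal ring of the normalization of
$X$ in $\cF$ at the points over $x$. So the radical extension in
Theorem~\ref{loc} proves Theorem~\ref{MTrad}. The Galois extension, for
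$q=|G|$, proves Theorem~\ref{MT}.\qed

\bigskip\noindent
$\bullet$ \ {\bf Proof of Theorem~\ref{MTval}}

\smallskip\noindent
a) Let $\hat F$ be the completion of $(F,P)$. By hypothesis, $\hat F^p$
is a proper subfield of $\hat F$. It is complete and hence closed, so
there is $a_1\in F\setminus\hat F^p$.

We refine the choices made in the proof of Theorem~\ref{loc}. Identify
$(L,*_1)$ with $F[Y]/(Y^q-a)$. With respect to the basis
$1,Y,\ldots,Y^{q-1}$, its multiplication depends continuously on $a$. If
$a\in\hat F^p$, we replace $a$ by $a+t^pa_1$, where $t\neq0$ is so small
that the multiplication stays in $U$. Thus we may assume that
$a\notin\hat F^p$.

For $*\in U$, let $f_*$ be the characteristic polynomial of the vector
$Y$ in the algebra $(L,*)$. It depends continuously on $*$, and
$f_{*_1}=Y^q-a$. By Lemma~\ref{top}, the $A$-topology is at least as fine
as the topology of $v_P$. So we can choose $*_2$ so close to $*_1$ that
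Lemma~\ref{krasner} applies to $f_{*_2}$. This polynomial is then
irreducible, and $\cF=(L,*_2)\simeq F[Y]/(f_{*_2})$. Hence $P$ has a
unique extension to $\cF$, with the same value group and residue field as
on the purely inseparable extension $F(a^{1/q})$. This proves a).

\smallskip\noindent
b) Choose $X_0$ as in the proof of Theorem~\ref{MT}, and take $\cK$, $L$
and a normal $X$ from Theorem~\ref{ILU}. Let $A$ and $R_0$ be the local
rings at the center of $P$ on the normalizations of $X$ in $F.\cK$ and in
$L$. Then $R_0$ is regular and finite over $A$, and its residue field is
separable over $\cK$. Let $G$ be a non-trivial $p$-group of order at
least $[L:F.\cK]$. Define $R$ by (\ref{root}), with $d=|G|/[L:F.\cK]$.

By Theorem~\ref{loc} there is a Galois extension $\cF|F.\cK$ with group
$G$ in which the integral closure $R'$ of $A$ is a regular local ring
with the same residue field as $R_0$. It is the local ring of a point on
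the normalization of $X$ in $\cF$, and every extension of $P$ is centered
at this point. A regular point whose residue field is separable over the
ground field is smooth. This proves b).\qed

\bigskip\noindent
$\bullet$ \ {\bf Proof of Corollary~\ref{quot}}

\smallskip\noindent
For the trivial place, take the generic point and the trivial group.
Otherwise, apply Theorem~\ref{MT} with a cyclic group $G$. It acts on the
regular local ring $R'$ which is the integral closure of $\cO_{X,x}$ in
$\cF$. Since $X$ is normal, $(R')^G=R'\cap F=\cO_{X,x}$.\qed

\begin{thebibliography}{K--K}
\bibitem[B]{B} Bourbaki, N.: {\it Commutative algebra}, Paris (1972)

\bibitem[C--P]{CP} Cossart, V.\ -- Piltant, O.: {\it Resolution of
singularities of arithmetical threefolds}, J.\ Algebra {\bf 529} (2019),
268--535

\bibitem[dJ]{dJ} de Jong, A.~J.: {\it Smoothness, semi-stability and
alterations}, Publ.\ Math.\ IH\'ES {\bf 83} (1996), 51--93

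\bibitem[K--K]{KK} Knaf, H.\ -- Kuhlmann, F.--V.: {\it Every place admits
local uniformization in a finite extension of the function field}, Adv.\
Math.\ {\bf 221} (2009), 428--453

\bibitem[K1]{K1} Kuhlmann, F.--V.: {\it On local uniformization in
arbitrary characteristic I}, arXiv:math/9903097

\bibitem[K2]{K2} Kuhlmann, F.--V.: {\it A classification of
Artin--Schreier defect extensions and characterizations of defectless
fields}, Illinois J.\ Math.\ {\bf 54} (2010), 397--448

\bibitem[P--S]{PS} Perry, A.\ -- Schreieder, S.: {\it Resolution of
singularities in large characteristic}, in: Report on the first Jane
Street Math+AI Workshop, arXiv:2612.50916

\bibitem[S]{S} Serre, J.--P.: {\it Galois cohomology}, Berlin (1997)

\bibitem[T1]{T1} Temkin, M.: {\it Inseparable local uniformization}, J.\
Algebra {\bf 373} (2013), 65--119

\bibitem[T2]{T2} Temkin, M.: {\it Tame distillation and desingularization
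by $p$-alterations}, Ann.\ Math.\ {\bf 186} (2017), 97--126

\bibitem[Ti]{Ti} Tian, C.: {\it Resolution of singularities in positive
characteristic: Frobenius--Hasse towers and exceptional-history descent},
arXiv:2608.20066

\bibitem[W]{W} Witt, E.: {\it Konstruktion von galoisschen K\"orpern der
Charakteristik $p$ zu vorgegebener Gruppe der Ordnung $p^f$}, J.\ reine
angew.\ Math.\ {\bf 174} (1936), 237--245

\bibitem[Z]{Z} Zariski, O.: {\it Local uniformization on algebraic
varieties}, Ann.\ Math.\ {\bf 41} (1940), 852--896

\bibitem[Z--S]{ZS} Zariski, O.\ -- Samuel, P.: {\it Commutative algebra},
Vol.\ II, Princeton (1960)
\end{thebibliography}
\end{document}
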